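\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\l{\lambda}
\def\om{\omega}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\E{\mathcal E}
\def\M{\mathcal M}
\def\B{\mathcal B}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Dipolar gases below the energy space]{Global existence below the energy space for trapped dipolar quantum gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional dipolar Gross--Pitaevskii equation with an arbitrary harmonic trap, in the whole stable regime. We prove global well-posedness at every Sobolev regularity $s>1/2$, and in a larger space which differs from the critical one by a subpolynomial weight. Well-posedness fails for $0<s<1/2$. At $s=1/2$ we treat mildly localized data, up to the first refocusing time of the trap.
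\end{abstract}
\maketitle

\section{Introduction}

In a condensate of strongly magnetic atoms, the contact interaction competes with the anisotropic, long range force between aligned dipoles. In the mean field model of Yi and You \cite{YiYou}, written in dimensionless variables, the wave function solves
\begin{equation}\label{eq:GP}
 i\d_t\psi+\frac12\Delta\psi=V\psi+\l_1|\psi|^2\psi+\l_2\big(K\ast|\psi|^2\big)\psi,
 \qquad \psi|_{t=0}=\varphi .
\end{equation}
Here $x\in\R^3$, $\l_1,\l_2\in\R$, and
\[
 V(x)=\frac12\sum_{j=1}^3\om_j^2x_j^2,\quad \om_j\ge0,\qquad
 K(x)=\frac{x_1^2+x_2^2-2x_3^2}{|x|^5}.
\]
Some or all of the $\om_j$ may vanish.

Carles, Markowich and Sparber \cite[Theorem~4.4]{CMS} proved global existence for data in the energy space $\Sigma=\{f\in H^1\,;\ xf\in L^2\}$ when $\l_1\ge\frac{4\pi}3\l_2\ge0$. Their argument uses only the sign of the interaction energy, so it covers the whole \emph{stable regime}
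\begin{equation}\label{eq:stable}
 \alpha_1=\alpha_2:=\l_1-\frac{4\pi}3\l_2\ge0,\qquad
 \alpha_3:=\l_1+\frac{8\pi}3\l_2\ge0 .
\end{equation}
Outside this regime, finite energy solutions may blow up \cite{CMS,BCW}, so the range of parameters cannot be enlarged. The regularity assumption, however, is half a derivative above the threshold $s=1/2$ given by scaling.

Later work on the dynamics of \eqref{eq:GP}, such as \cite{BJ,BF}, also assumes finite energy. Much more is known when $\l_2=0$ and $V=0$. Global existence in $H^s$ was then obtained for $s>11/13$ in \cite{Bourgain}, for $s>4/5$ in \cite{CKSTT}, for $s>5/7$ in \cite{Dodson1}, and for radial data with $s>1/2$ in \cite{Dodson2}. Recently, Su and Zhao \cite{SuZhao} proved global existence and scattering for all $s>1/2$, and radial data in $\dot H^{1/2}$ were treated in \cite{CSSWZ}. For the trapped cubic equation, rough random data are considered in \cite{PRT}. We know of no global result for large data of infinite energy when $\l_2\ne0$.

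We work in the spaces
\[
 \Sigma^s=\{f\in H^s(\R^3)\,;\ V^{s/2}f\in L^2(\R^3)\},
\]
and in the space $\B_\gamma$, $\gamma>0$, defined by the norm
\[
 \|f\|_{\B_\gamma}=\|f\|_{L^2}+\sup_{N\ge1}N^{1/2}e^{\gamma\sqrt{\log N}}
 \Big(\|\widehat f\|_{L^2(|\xi|>N)}+\|f\|_{L^2(V>N^2)}\Big).
\]
Note that $\bigcup_{s>1/2}\Sigma^s\subsetneq\B_\gamma\subset\Sigma^{1/2}$. Our main result, Theorem~\ref{thm:main}, states that \emph{under \eqref{eq:stable}, and for every trap, \eqref{eq:GP} is globally well-posed in $\Sigma^s$ for all $1/2<s<1$, and has a unique global solution for all data in $\B_\gamma$}, where $\gamma$ is an absolute constant. The last assertion extends the global existence part of \cite{SuZhao} even when $\l_2=0$ and $V=0$.

The exponent $1/2$ cannot be lowered (Proposition~\ref{prop:ill}). We do not prove global existence for all data in $\Sigma^{1/2}$. We do reach this regularity under the extra assumption that $|x|^\sigma\varphi\in L^2$ for some $\sigma>1/2$. The solution then exists for $|t|<\pi/\max\om_j$, hence globally if $V=0$ (Theorem~\ref{thm:crit}).

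The proof uses an almost conserved energy, as in \cite{CKSTT}, and an induction on the frequency, as in \cite{Dodson2}. Its central mechanism is a directional identity, in the spirit of \cite{PV}, which pairs high frequency mass with low frequency energy and yields long time bilinear estimates. This mechanism is due to Su and Zhao \cite{SuZhao} in the case of the cubic equation. Three further difficulties arise for \eqref{eq:GP}.
\begin{itemize}
\item The dipolar force transports energy at infinite speed.
\item The usual interaction energy density has no sign, and on the boundary of \eqref{eq:stable} the energy does not control the $L^4$ norm.
\item The trap mixes frequencies.
\end{itemize}
We remove the trap at the price of time dependent coefficients, and write the interaction energy density as a sum of squares. The nonlocal flux is then a commutator, which we bound by the same density up to a logarithm. No interaction Morawetz inequality is used.

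Section~\ref{sec:kernel} contains the reduction of the equation, and Section~\ref{sec:local} the local theory. The main estimates are proved in Section~\ref{sec:flux}, and global existence in Section~\ref{sec:global}. Section~\ref{sec:crit} deals with $s\le1/2$.

\section{Some properties of the dipole kernel and of the trap}\label{sec:kernel}

We assume \eqref{eq:stable} throughout. We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, and call \emph{spectrum} the support of the Fourier transform in $x$. Fix a radial function $\phi\in C_0^\infty(\{|\xi|<2\};[0,1])$ equal to $1$ for $|\xi|\le1$, and set
\[
 P_N=\phi(-i\nabla/N),\qquad f_{\le N}=P_Nf,\qquad f_{>N}=f-P_Nf .
\]

By \cite[Lemma~2.3]{CMS}, $\widehat K(\xi)=\frac{4\pi}3(3\xi_3^2/|\xi|^2-1)$. Hence
\[
 \l_1+\l_2\widehat K(\xi)=\sum_{j=1}^3\alpha_j\frac{\xi_j^2}{|\xi|^2}.
\]
This structure survives an anisotropic version of the classical lens transform (see e.g.\ \cite{Carles}). Let $I$ be a compact interval with $|I|\le1$, and let $c_1,c_2,c_3$ satisfy
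\begin{equation}\label{eq:c}
 \ddot c_j+\om_j^2c_j=0,\qquad \tfrac12\le c_j\le2\quad\text{on }I.
\end{equation}
Define
\[
 \M_tf(x)=\frac1{\sqrt{c_1c_2c_3}}\exp\Big(i\sum_j\frac{\dot c_j}{2c_j}x_j^2\Big)
 f\Big(\frac{x_1}{c_1},\frac{x_2}{c_2},\frac{x_3}{c_3}\Big).
\]
Implicit constants may depend on the $\l_j$, the $\om_j$, a bound for the $\dot c_j$, and fixed exponents. A constant is \emph{absolute} if it depends on none of these.

\begin{lemma}\label{lem:lens}
If $\psi\in C(I;\Sigma)$ solves \eqref{eq:GP}, then $u(t)=\M_t^{-1}\psi(t)$ belongs to $C(I;H^1)$ and solves
\begin{equation}\label{eq:u}
 i\d_tu+Lu=F(u):=W(|u|^2)u,\qquad L=\frac12\sum_ja_j\d_j^2,\quad W=\sum_jR_j^*R_j,
\end{equation}
where $a_j=c_j^{-2}\in[\frac14,4]$, and $R_j=R_j(t)=-R_j^*$ is the Fourier multiplier with symbol
\[
 i\Big(\frac{\alpha_j}{c_1c_2c_3}\Big)^{1/2}\frac{\xi_j/c_j}{(\sum_k\xi_k^2/c_k^2)^{1/2}} .
\]
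The operators $R_j$ and $W$ preserve real functions and are bounded on $L^p$, $1<p<\infty$, uniformly in $t$. Moreover,
\begin{equation}\label{eq:Rdot}
 \|\dot R_jf\|_2\lesssim\|R_jf\|_2,
\end{equation}
and the convolution kernel $k$ of $R_jP_N$ or of $WP_N$ satisfies
\begin{equation}\label{eq:ker}
 |k(x)|+|x||\nabla k(x)|\lesssim\min(N^3,|x|^{-3}).
\end{equation}
\end{lemma}

\begin{proof}
Differentiation gives
\[
 \Big(i\d_t+\frac12\Delta\Big)\M_tu=\M_t(i\d_t+L)u-\sum_j\frac{\ddot c_j}{2c_j}x_j^2\,\M_tu,
\]
and the last term equals $V\M_tu$, sign included. Dilating the symbol $\l_1+\l_2\widehat K$ yields \eqref{eq:u}. The symbols are homogeneous of degree zero and uniformly smooth on the sphere, which gives the $L^p$ bounds. The symbol of $R_j$ is odd and imaginary, and its logarithmic derivative in $t$ is bounded, whence \eqref{eq:Rdot}. Finally, a dyadic decomposition bounds the left hand side of \eqref{eq:ker} by $C\sum_{2^m\le4N}2^{3m}(1+2^m|x|)^{-4}$.
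\end{proof}

\section{Local in time existence}\label{sec:local}

\subsection{Technical preliminaries}

Let $U(t)=e^{-itH}$, with $H=-\frac12\Delta+V$, and let $S(t,t')$ be the propagator of $i\d_t+L$. Both are unitary on $L^2$, and map $L^1$ to $L^\infty$ with the usual decay of order $3/2$ for short times. Set
\[
 X(J)=L^\infty(J;L^2)\cap L^2(J;L^6)\subset L^4(J;L^3).
\]
By \cite{KT}, if $|J|\le1$, $t_0\in J$, and $i\d_tf=Hf+G$ or $i\d_tf+Lf=G$, then
\begin{equation}\label{eq:str}
 \|f\|_{X(J)}\lesssim\|f(t_0)\|_2+\|G\|_{L^1L^2+L^{4/3}L^{3/2}+L^2L^{6/5}} .
\end{equation}

We measure regularity by phase space translations. For $\zeta=(q,p)\in\R^6$, let $T_\zeta f(x)=e^{ip\cdot(x-q/2)}f(x-q)$. Let $\zeta(t)$ solve $\dot q_j=p_j$, $\dot p_j=-\om_j^2q_j$, with $\zeta(0)=\zeta$. Then
\begin{equation}\label{eq:weyl}
 U(t)T_\zeta=T_{\zeta(t)}U(t),\qquad \M_tT_{(q,0)}=T_{(cq,\dot cq)}\M_t,
\end{equation}
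where $cq=(c_jq_j)_j$. Since the nonlinearity commutes with $T_\zeta$, the function $T_{\zeta(t)}\psi(t)$ solves \eqref{eq:GP} whenever $\psi$ does. The flow $\zeta\mapsto\zeta(t)$ preserves the subspace
\[
 Z=\{(q,p)\,;\ p_j=0\text{ if }\om_j=0\},
\]
and is bounded there, uniformly in $t\in\R$. Define
\[
 \varpi_f(\tau)=\sup\{\|T_\zeta f-f\|_2\,;\ \zeta\in Z,\ |\zeta|\le\tau\}.
\]
Since $T_{2\zeta}=T_\zeta^2$, we have $\varpi_f(2\tau)\le2\varpi_f(\tau)$.

\begin{lemma}\label{lem:mod}
For $0<s<1$, $\gamma>0$ and $N\ge1$,
\begin{align*}
 \|f\|_{\Sigma^s}^2&\simeq\|f\|_2^2+\int_0^1\varpi_f(\tau)^2\frac{d\tau}{\tau^{1+2s}},
 \qquad \|f_{>N}\|_{\dot H^{1/2}}^2\lesssim\int_0^{1/N}\varpi_f(\tau)^2\frac{d\tau}{\tau^2},\\
 \|f\|_{\B_\gamma}&\simeq\|f\|_2+\sup_{0<\tau\le1}\tau^{-1/2}e^{\gamma\sqrt{\log(1/\tau)}}\varpi_f(\tau).
\end{align*}
\end{lemma}

\begin{proof}
Let $D(\tau)=\|\min(1,\tau|\xi|)\widehat f\|_2+\|\min(1,\tau\sqrt V)f\|_2$. Averaging $\|T_\zeta f-f\|_2^2$ over $\zeta=(q,0)$, and over $\zeta=(0,p)\in Z$, with $|\zeta|\le\tau$, gives $D\lesssim\varpi_f$. The triangle inequality gives $\varpi_f\lesssim D+\tau\|f\|_2$ for $\tau\le1$. The first two claims follow by Fubini's theorem. For the third, the two tails at $N=1/\tau$ are bounded by $D(\tau)$. Conversely, a dyadic decomposition reduces the bound on $D$ to
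\begin{equation}\label{eq:sum1}
 \sum_{1\le2^m\le N}2^{m/2}e^{-\gamma\sqrt{\log2^m}}\lesssim N^{1/2}e^{-\gamma\sqrt{\log N}},
\end{equation}
which follows from the subadditivity of the square root.
\end{proof}

\subsection{Constructing a local solution in the critical space}

We say that $\psi$ is \emph{$\Lambda$-controlled} on $J$ if $|\psi|\le f+g$ with
\[
 \|f\|_{L^\infty(J;L^3)}\le\eps_0,\qquad\|g\|_{L^\infty(J;L^6)}\le\Lambda .
\]
The small constant $\eps_0>0$ is fixed by the next lemma. Solutions are understood in the sense of Duhamel's formula.

\begin{lemma}\label{lem:stab}
Let $\psi_1,\psi_2\in X(J)$ be $\Lambda$-controlled solutions, both of \eqref{eq:GP} or both of \eqref{eq:u}. If $\eps_0$ is small enough and $|J|\le\min(1,(\eps_0/\Lambda)^4)$, then for $t_0\in J$,
\[
 \|\psi_1-\psi_2\|_{X(J)}\lesssim\|\psi_1(t_0)-\psi_2(t_0)\|_2 .
\]
On longer intervals, this holds with a constant depending on $\Lambda$ and $|J|$.
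\end{lemma}

\begin{proof}
Write $W$ for the interaction operator of either equation, and $d=\psi_1-\psi_2$. The difference of the nonlinearities is
\[
 W(|\psi_1|^2-|\psi_2|^2)\psi_1+W(|\psi_2|^2)d.
\]
Each $\psi_i$ has norm at most $2\eps_0$ in $L^\infty L^3+L^4L^6$. Thus $|\psi_1|^2-|\psi_2|^2$ is $O(\eps_0\|d\|_X)$ in $L^2L^2$, and the first term is $O(\eps_0^2\|d\|_X)$ in $L^2L^{6/5}+L^{4/3}L^{3/2}$. Next, $W(|\psi_2|^2)$ is $O(\eps_0^2)$ in $L^\infty L^{3/2}+L^2L^3$, so the second term is $O(\eps_0^2\|d\|_X)$ in $L^2L^{6/5}+L^1L^2$. We conclude by \eqref{eq:str}. The last statement follows by iteration.
\end{proof}

Compare a $\Lambda$-controlled solution $\psi$ of \eqref{eq:GP} on $[0,T]$ with $T_{\zeta(t)}\psi$. We obtain, for all $\zeta\in\R^6$ and $t\in[0,T]$,
\begin{equation}\label{eq:pers}
 \|T_{\zeta(t)}\psi(t)-\psi(t)\|_2\le C\|T_\zeta\psi(0)-\psi(0)\|_2,
 \qquad \varpi_{\psi(t)}\le C\varpi_{\psi(0)} .
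\end{equation}
Here $C=C(\Lambda,T)$, and $C\lesssim1$ if $T\le\min(1,(\eps_0/\Lambda)^4)$.

Given $\varphi\in\Sigma^{1/2}$, set $\varphi_n=\phi(x/n)P_n\varphi\in\Sigma$. By \cite[Proposition~3.4, Corollary~4.1]{CMS}, these data generate solutions which are continuous in $\Sigma$, conserve mass and energy, and exist as long as their gradient is bounded in $L^2$. Under \eqref{eq:stable} the energy bounds the gradient, so these solutions, which we denote by $\psi_n$, are global.

The operators $\phi(x/n)$ and $P_n$ are averages of the $T_{\zeta'}$ against measures with uniformly bounded mass and first moment. Also, $T_\zeta T_{\zeta'}=e^{i\theta}T_{\zeta'}T_\zeta$ with $|\theta|\le|\zeta||\zeta'|$. Therefore
\begin{equation}\label{eq:approx}
 \|T_\zeta\varphi_n-\varphi_n\|_2\lesssim\|T_\zeta\varphi-\varphi\|_2+|\zeta|\,\|\varphi\|_2 .
\end{equation}

\begin{proposition}\label{prop:local}
Let $\varphi\in\Sigma^{1/2}$.\\
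$1.$ There are $T,\Lambda>0$ such that all the $\psi_n$ are $\Lambda$-controlled on $[0,T]$.\\
$2.$ For any such $T$ and $\Lambda$, the $\psi_n$ converge in $X([0,T])$ to a solution $\psi$ of \eqref{eq:GP}, which conserves mass and satisfies \eqref{eq:pers}. It belongs to $C([0,T];\Sigma^{1/2})\cap L^2([0,T];L^6)$, and is unique in this class.
\end{proposition}

\begin{proof}
$1.$ Let $N\ge1$, choose $\Lambda=CN(1+\|\varphi\|_2)\ge\|P_N\psi_n\|_6$, and set $T=\min(1,(\eps_0/\Lambda)^4)$. As long as $t\le T$ and $\|(\psi_n)_{>N}\|_3\le\eps_0$, Sobolev's inequality, Lemma~\ref{lem:mod}, \eqref{eq:pers} and \eqref{eq:approx} give
\[
 \|(\psi_n)_{>N}(t)\|_3^2\lesssim\int_0^{1/N}\big(\varpi_\varphi(\tau)+\tau\|\varphi\|_2\big)^2\frac{d\tau}{\tau^2}.
\]
This bound also holds at $t=0$. For large $N$ it implies $\|(\psi_n)_{>N}(t)\|_3\le\eps_0/2$, and the claim follows by continuity.

$2.$ The sequence is Cauchy in $X([0,T])$ by Lemma~\ref{lem:stab}. Mass conservation and \eqref{eq:pers} pass to the limit. Since $\psi\in C([0,T];L^2)$, Lemma~\ref{lem:mod} and dominated convergence give $\psi\in C([0,T];\Sigma^{1/2})$. By \eqref{eq:pers} and \eqref{eq:approx}, the $\psi_n$ are bounded in $L^\infty L^3$. The nonlinear terms therefore converge in $L^2L^{6/5}$, and $\psi$ is a solution. By compactness, every element of $C([0,T];L^3)$ is $\Lambda'$-controlled for some $\Lambda'$, so Lemma~\ref{lem:stab} gives uniqueness.
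\end{proof}

\section{Energy flux and bilinear estimates}\label{sec:flux}

In this section, $u\in C(I;H^1)$ is a solution of \eqref{eq:u}, and $J\subset I$ is a compact interval with left endpoint $t_0$. The norm of $L^2(J\times\R^3)$ is denoted by $\|\cdot\|_{L^2}$.

\subsection{Two scale invariant quantities}

The first quantity measures the energy below frequency $N$ and the critical norm above it:
\begin{gather*}
 \E(t,f)=\frac12\sum_j\Big(a_j\|\d_jf\|_2^2+\big\|R_j|f|^2\big\|_2^2\Big),\\
 \nu_N(t)=N^{-1/2}\E\big(t,u_{\le N}(t)\big)^{1/2}+\|u_{>N}(t)\|_{\dot H^{1/2}} .
\end{gather*}

\begin{lemma}\label{lem:comp}
If $\vartheta=\max(1,N/N')^{1/2}\,\nu_N\le1$, then $\nu_{N'}\lesssim\vartheta$.
\end{lemma}

\begin{proof}
Let $f=u_{\le N}$, so that $\E(t,f)\le N'\vartheta^2$. The function
\[
 d=u_{\le N'}-f=P_{N'}u_{>N}-f_{>N'}
\]
satisfies $\|d\|_{\dot H^{1/2}}\lesssim\vartheta$ and $\|\nabla d\|_2\lesssim\sqrt{N'}\vartheta$. It remains to note that $u_{>N'}=u_{>N}-d$, and that
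\[
 \big\||f+d|^2-|f|^2\big\|_2\le\|d\|_3\big(2\|f\|_6+\|d\|_6\big)\lesssim\sqrt{N'}\vartheta^2 .\qedhere
\]
\end{proof}

The second quantity involves a large parameter $N_*\ge\|u\|_2$. Set
\begin{gather*}
 \ell=\log N_*,\qquad \tilde u=|u|+N_*^{-1},\\
 \|z\|_J=\sup_{h\in\R^3}\|\tilde u(t,x+h)z(t,x)\|_{L^2(J\times\R^3)},\qquad
 B_N(J)=N^{1/2}\|u_{>N}\|_J .
\end{gather*}
Note that $B_N(J)^2$ is subadditive in $J$. We shall assume that
\begin{equation}\label{eq:hyp}
 1\le N\le N_*,\qquad N_*^{-1}\le\eps\le\ell^{-2},\qquad\sup_J\nu_N\le\eps .
\end{equation}
By the Sobolev and Bernstein inequalities, we then have on $J$
\begin{equation}\label{eq:size}
 N^{1/2}\|u_{>N}\|_2+\|u_{>N}\|_3+N^{-1/2}\|u_{\le N}\|_6+N^{-1}\|u_{\le N}\|_\infty\lesssim\eps .
\end{equation}
In particular, H\"older's inequality gives
\begin{equation}\label{eq:short}
 \|z\|_{J'}\lesssim\eps\|z\|_{X(J')}\qquad\text{if }J'\subset J,\ |J'|\le N^{-2}.
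\end{equation}

We write $f\prec g$ if $|f(t)|\le\mu\ast|g(t)|$ on $J$, for some positive measure $\mu$ which is independent of $t$ and has mass $\lesssim1$. This implies $|f|^2\prec|g|^2$. Since $\|\cdot\|_J$ is translation invariant, we have, for $z_1,z_2\prec z$,
\begin{equation}\label{eq:dom}
 \|fz_1\|_{L^2}\lesssim\|z\|_J\ \text{ if }f\prec\tilde u,\qquad
 \int_J\!\int|fz_1z_2|\lesssim\|z\|_J^2\ \text{ if }f\prec\tilde u^2 .
\end{equation}
Split $k_*=\min(N_*^3,|x|^{-3})$ into its restrictions $k_0$ to $\{|x|\le N_*^2\}$ and $k_\infty$ to $\{|x|>N_*^2\}$. Then
\begin{equation}\label{eq:split}
 \|k_0\|_1\lesssim\ell,\qquad\|k_\infty\|_2\lesssim N_*^{-3},\qquad\|k_\infty\|_\infty\le N_*^{-6}.
\end{equation}
By \eqref{eq:ker}, and since $N_*^{-6}\|u\|_2^2\le\tilde u^2$,
\begin{equation}\label{eq:Wlow}
 W(f_1\bar f_2)\prec\ell\,\tilde u^2\quad\text{if $f_1,f_2\prec u$ have spectrum in }\{|\xi|\le8N_*\}.
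\end{equation}

\subsection{Improving the bilinear bound}

\begin{proposition}\label{prop:key}
There is an absolute constant $\kappa\ge16$ with the following property. Assume that $N_*$ is large, that \eqref{eq:hyp} holds, and that $\beta:=B_N(J)\le\eps$. Then for $t\in J$,
\begin{align}
 \E\big(t,u_{\le16N}(t)\big)&\lesssim\E\big(t_0,u_{\le16N}(t_0)\big)+\ell\beta^2N,\label{eq:keyE}\\
 \|u_{>\kappa N}(t)\|_2&\le\|u_{>\kappa N}(t_0)\|_2+C\ell^2\eps\beta N^{-1/2},\label{eq:keyM}\\
 B_{\kappa N}(J)&\lesssim\ell^2\eps^2.\label{eq:keyB}
\end{align}
\end{proposition}

\begin{proof}
Set $u_\flat=u_{\le N}$, $u_\sharp=u_{>N}$, $P=P_{16N}$ and $w=Pu=u_\flat+Pu_\sharp$. By Lemma~\ref{lem:comp},
\[
 \E(t,w)\lesssim\eps^2N,\qquad\|w\|_\infty\lesssim\eps N.
\]
The spectrum of $F(u_\flat)$ lies in $\{|\xi|\le6N\}$. Hence
\[
 i\d_tw+Lw=F(w)+r,\qquad r=PG-G',
\]
where $G=F(u)-F(u_\flat)$ and $G'=F(w)-F(u_\flat)$.

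\smallbreak
\noindent\emph{Step 1 (factorization).} We have
\[
 G=W(|u_\flat|^2)u_\sharp+W(|u|^2-|u_\flat|^2)u,
\]
and the same formula holds for $G'$, with $w$ and $Pu_\sharp$ in place of $u$ and $u_\sharp$. By \eqref{eq:dom},
\begin{equation}\label{eq:drho}
 \big\||u|^2-|u_\flat|^2\big\|_{L^2}+\big\||w|^2-|u_\flat|^2\big\|_{L^2}\lesssim\beta N^{-1/2}.
\end{equation}
By \eqref{eq:Wlow}, there is a positive measure $\mu$ of mass $\lesssim\ell$ such that $\Omega=(\mu\ast\tilde u^2)^{1/2}$ dominates $|u|$, $|w|$ and $|W(|u_\flat|^2)|^{1/2}$. Put
\[
 \Gamma=\Omega\,(|u_\sharp|+|Pu_\sharp|)+\big|W(|u|^2-|u_\flat|^2)\big|+\big|W(|w|^2-|u_\flat|^2)\big| .
\]
Then
\begin{equation}\label{eq:fact}
 |G|+|G'|\le\Omega\Gamma,\qquad\|\Omega z\|_{L^2}\lesssim\ell^{1/2}\|z\|_J,\qquad
 \|\Gamma\|_{L^2}\lesssim\ell^{1/2}\beta N^{-1/2}.
\end{equation}
By \eqref{eq:size},
\begin{equation}\label{eq:Omega}
 \Omega\le\Omega_1+\Omega_2,\qquad\|\Omega_1(t)\|_3+N^{-1}\|\Omega_2(t)\|_\infty\lesssim\ell^{1/2}\eps .
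\end{equation}
Since $G'=P_{96N}G'$, Bernstein's inequality from $L^{6/5}$ to $L^2$ yields
\begin{equation}\label{eq:r}
 \|PG\|_{L^2}+\|r\|_{L^2}\lesssim\ell\eps\beta N^{1/2}\le\beta N^{1/2}.
\end{equation}

\smallbreak
\noindent\emph{Step 2 (the remainder).} We claim that
\begin{equation}\label{eq:rem}
 \int_J\Big|\int r\bar f\,dx\Big|\,dt\lesssim\ell\beta^2N
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $f\prec N^2u$, and $f$ has spectrum in $\{|\xi|\le8N\}$;
\item[(ii)] $f\prec N^2u_\sharp$;
\item[(iii)] $\|f\|_{L^2}\lesssim\beta N^{1/2}$.
\end{enumerate}
Case (iii) follows from \eqref{eq:r}. Case (ii) follows from \eqref{eq:fact}, because $\|f\|_J+\|Pf\|_J\lesssim\beta N^{3/2}$.

In case (i) we have $Pf=f$, so we may replace $r$ by $F(u_\flat+u_\sharp)-F(u_\flat+Pu_\sharp)$. Expand this difference. The terms $F(u_\flat)$ cancel. The terms with two factors $u_\flat$ combine into an expression linear in $(1-P)u_\sharp$. Its spectrum lies in $\{|\xi|\ge12N\}$, so it is orthogonal to $f$. We are left with finitely many integrals
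\[
 \int W(f_1\bar f_2)f_3\bar f\,dx,\qquad f_i\in\{u_\flat,u_\sharp,Pu_\sharp\},
\]
in which at most one of the $f_i$ is $u_\flat$. If $f_3$ is not $u_\flat$, then \eqref{eq:dom} gives $\|f_1f_2\|_{L^2}\lesssim\beta N^{-1/2}$ and $\|f_3f\|_{L^2}\lesssim\beta N^{3/2}$, and we use the boundedness of $W$ on $L^2$. If $f_3=u_\flat$, the integral equals $\int f_1\bar f_2W(u_\flat\bar f)$. Here $f_1,f_2\prec u_\sharp$, and $W(u_\flat\bar f)\prec\ell N^2\tilde u^2$ by \eqref{eq:Wlow}. The second estimate in \eqref{eq:dom} completes the proof of \eqref{eq:rem}.

\smallbreak
\noindent\emph{Step 3 (local energy identity).} Let $\rho=|w|^2$, $\sigma_j=R_j\rho$, and
\[
 e=\frac12\sum_j\big(a_j|\d_jw|^2+\sigma_j^2\big)\ge\frac18|\nabla w|^2+\frac12|\sigma|^2 .
\]
Note that $w\in C^1(J;H^m)$ for all $m$, and that
\[
 \d_t\rho=-\DIV\mathbf j+2\IM(\bar wr),\qquad \mathbf j_k=a_k\IM(\bar w\d_kw).
\]
Let $\chi=\chi(t,x_1)$ be a $C^1$ function with values in $[0,1]$, bounded derivatives, and spectrum in $[-N,N]$. Integrating by parts and using the equation, we get
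\begin{align*}
 \sum_ja_j\RE\int\chi\,\d_j\bar w\,\d_j\d_tw
 ={}&-a_1\RE\int\d_1\chi\,\d_1\bar w\,\d_tw\\
 &-\int\chi\,(W\rho)\,\d_t\rho-2\RE\int\chi\,r\,\d_t\bar w .
\end{align*}
We also have
\[
 \sum_j\int\chi\sigma_jR_j\d_t\rho-\int\chi\,(W\rho)\,\d_t\rho=\sum_j\int\sigma_j[\chi,R_j]\d_t\rho .
\]
By \eqref{eq:Rdot}, the terms containing $\dot a_j$ or $\dot R_j$ are $O(\E(t,w))$. Therefore
\begin{equation}\label{eq:id}
\begin{aligned}
 \frac d{dt}\int\chi e={}&\int e\,\d_t\chi-a_1\RE\int\d_1\chi\,\d_1\bar w\,\d_tw
 -\sum_j\int\sigma_j[\chi,R_j]\DIV\mathbf j\\
 &+\mathcal R+O(\E(t,w)),
\end{aligned}
\end{equation}
where, with $\mathcal C=\sum_j[\chi,R_j]^*R_j$,
\[
 \mathcal R=-2\RE\int r\,\overline{\chi\d_tw}+2\IM\int r\,\overline{(\mathcal C\rho)w}.
\]
The operator $\mathcal C$ is bounded on $L^2$ and $L^3$, and enlarges spectra by at most $N$. Bernstein's inequality thus gives
\[
 \|W(|u_\flat|^2)\|_\infty+\|\mathcal C(|u_\flat|^2)\|_\infty\lesssim N\|u_\flat\|_6^2\lesssim N^2 .
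\]
Now write
\begin{align*}
 -i\chi\d_tw&=\chi\big(Lu_\flat-F(u_\flat)\big)+\chi LPu_\sharp-\chi PG,\\
 (\mathcal C\rho)w&=\mathcal C(|u_\flat|^2)u_\flat+\mathcal C(|u_\flat|^2)Pu_\sharp+\mathcal C(\rho-|u_\flat|^2)w .
\end{align*}
In each line, the three terms are of types (i), (ii) and (iii) respectively; for the last terms we use \eqref{eq:r} and \eqref{eq:drho}. Hence
\begin{equation}\label{eq:R}
 \int_J|\mathcal R|\,dt\lesssim\ell\beta^2N .
\end{equation}
Taking $\chi=1$ and applying Gronwall's lemma, we obtain \eqref{eq:keyE}.

\smallbreak
\noindent\emph{Step 4 (the energy met by a fast wave).} Let $z(t)=S(t,t_0)f$, where $\|f\|_2=1$ and $\widehat f\in C_0^\infty(\{\xi_1>\kappa N/2\})$. Fix a real even Schwartz function $\theta$ on $\R$, with $\int\theta^2=1$ and spectrum in $[-\frac12,\frac12]$. Let $\theta_N=N^{1/2}\theta(N\cdot)$, and
\[
 m(t,x_1)=\int_{\R^2}|z|^2dx_2dx_3,\qquad g=\theta_N^2\ast m,\qquad
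 \chi(t,x_1)=\int_{-\infty}^{x_1}g(t,y_1)\,dy_1 .
\]
Then $0\le g\lesssim N$, and all translates of $\chi$ may be used in Step~3. The function $\tilde z(y)=\theta_N(x_1-y_1)z(t,y)$ has spectrum in $\{\xi_1\ge(\kappa-1)N/2\}$. The continuity equation for $|z|^2$ and Plancherel's formula give
\begin{equation}\label{eq:mono}
 -\d_t\chi(t,x_1)=a_1\IM\int\overline{\tilde z}\,\d_1\tilde z\,dy\ge\frac{\kappa-1}8Ng(t,x_1).
\end{equation}
Write $g_b=g(t,x_1+b)$, and introduce the finite quantity
\[
 \mathcal F=\sup_{b\in\R}\int_J\!\int g_b\,e\,dxdt .
\]
We integrate \eqref{eq:id} over $J$, with the weight $\chi_b=\chi(t,x_1+b)$, and bound the two flux terms by means of $\mathcal F$.

Recall that $|\d_tw|\le|Lw|+|r|+|(W\rho)w|$. We have $|Lw|\le C_1N\mu_1\ast|\nabla w|$, with $\mu_1$ a probability measure and $C_1$ absolute. By the Cauchy--Schwarz inequality and \eqref{eq:r},
\[
 \int_J\!\int g_b|\nabla w|\big(|Lw|+|r|\big)\le(8C_1+1)N\mathcal F+C\beta^2N .
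\]
In the remaining terms we may replace $R_j$ by $R_jP_{65N}$, whose kernel $k$ obeys \eqref{eq:ker}. Thus $|W\rho|\lesssim k_*\ast|\sigma|$, and
\[
 [\chi_b,R_j]\DIV\mathbf j(x)=\int\big(\chi_b(x)-\chi_b(y)\big)\nabla k(x-y)\cdot\mathbf j(y)\,dy+k\ast(g_b\mathbf j_1)(x).
\]
Moreover, $|\mathbf j|\le4|w||\nabla w|$ and
\[
 |\chi_b(y+h)-\chi_b(y)|\le|h|\int_0^1g_b(t,y_1+\tau h_1)\,d\tau .
\]
The contributions of $(W\rho)w$ and of the commutator are therefore both bounded by a constant times
\[
 \sup_{0\le\tau\le1}\int_J\!\iint g_b(t,y_1+\tau h_1)\,k_*(h)\,|\sigma(y+h)|\,|w(y)|\,|\nabla w(y)|\,dhdydt .
\]
We use \eqref{eq:split}. By the Cauchy--Schwarz inequality in $(t,y)$, the part $k_0$ contributes
\[
 O\big(\|k_0\|_1\|w\|_{L^\infty L^\infty}\mathcal F\big)=O(\ell\eps N\mathcal F).
\]
The part $k_\infty$ contributes at most
\[
 \sup_J\|g\|_\infty\|k_\infty\|_2\|\sigma\|_2\|w\|_2\|\nabla w\|_2\lesssim\eps^2N .
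\]
Since $\ell\eps\le1/\ell$ is small and $\beta\le\eps$, we deduce from \eqref{eq:id}, \eqref{eq:R} and \eqref{eq:mono} that
\[
 \frac{\kappa-1}8N\mathcal F\le C_2N\mathcal F+C\ell\eps^2N,
\]
with $C_2$ absolute. We fix $\kappa=8C_2+16$, and conclude that
\begin{equation}\label{eq:flux}
 \mathcal F\lesssim\ell\eps^2 .
\end{equation}

\smallbreak
\noindent\emph{Step 5 (bilinear estimate for free waves).} If a function $v$ on $\R^2$ has spectrum in $\{|\xi|\le32N_*\}$, the Cauchy--Schwarz inequality on the Fourier side gives
\[
 \|v\|_{L^\infty(\R^2)}^2\lesssim\ell\int_{\R^2}\big(|\nabla v|^2+N_*^{-6}|v|^2\big).
\]
Apply this to $w(t,x_1,\cdot)$, and set $Y=|\nabla w|^2+N_*^{-6}|w|^2$. We get
\[
 \|w(\cdot+h)z\|_{L^2}^2\lesssim\ell\int_J\!\int m(t,x_1-h_1)Y(t,x)\,dxdt .
\]
Let $p_N(x_1)=N/(1+N^2x_1^2)$. Since $w$ has spectrum in $\{|\xi_1|\le32N\}$, we have $Y\lesssim p_N\ast Y$, with convolution in $x_1$. Also $p_N\lesssim p_N\ast\theta_N^2$. So we may replace $m$ by $p_N\ast g$, and \eqref{eq:flux} gives
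\[
 \|w(\cdot+h)z\|_{L^2}^2\lesssim\ell\,(\mathcal F+N_*^{-3})\lesssim\ell^2\eps^2 .
\]
The rest of $\tilde u$ contributes $O(\eps)$ to $\|z\|_J$, because $\|u-w\|_3\lesssim\eps$, $\|z\|_{L^2L^6}\lesssim1$ and $N_*^{-1}\le\eps$.

The argument applies equally to each of the six half-spaces $\{\pm\xi_k>\kappa N/2\}$, and these cover $\{|\xi|\ge\kappa N\}$. Let $Q=1-P_{\kappa N}$. By density,
\begin{equation}\label{eq:kato}
 \|S(\cdot,t_0)Qf\|_J\lesssim\ell\eps\|f\|_2\qquad\text{for all }f\in L^2 .
\end{equation}

\smallbreak
\noindent\emph{Step 6 (Duhamel's formula).} Since $QF(u_\flat)=0$,
\[
 Qu(t)=S(t,t_0)Qu_\sharp(t_0)-iD(t),\qquad D(t)=\int_{t_0}^tS(t,t')QG(t')\,dt' .
\]
By \eqref{eq:fact}, \eqref{eq:kato} and duality, for every interval $J'\subset J$,
\begin{equation}\label{eq:dual}
 \Big\|\int_{J'}S(t_0,t')QG(t')\,dt'\Big\|_2\lesssim\ell^{3/2}\eps\|\Gamma\|_{L^2(J'\times\R^3)} .
\end{equation}
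This proves \eqref{eq:keyM}.

To estimate $\|D\|_J$ we use a dyadic decomposition in time, as in \cite{CK}. Bisect $J$ repeatedly, $n\lesssim\ell$ times, until the pieces have length at most $N^{-2}$. Then $D=D_1+\dots+D_n+D'$, with the following notation. For each pair $(J_-,J_+)$ of left and right halves created at the $k$-th bisection,
\[
 D_k=0\ \text{ on }J_-,\qquad D_k(t)=\int_{J_-}S(t,t')QG(t')\,dt'\ \text{ on }J_+.
\]
On each final piece $J'$, the function $D'$ is the Duhamel integral started at the left endpoint of $J'$.

On $J_+$, the function $D_k$ is a free wave with spectrum in $\{|\xi|\ge\kappa N\}$, so Step~5 applies to it. Using \eqref{eq:dual} and summing squares over the pairs, we find
\[
 \|D_k\|_J\lesssim\ell^{5/2}\eps^2\|\Gamma\|_{L^2}.
\]
By \eqref{eq:str} and \eqref{eq:Omega}, $\|D'\|_{X(J')}\lesssim\ell^{1/2}\eps\|\Gamma\|_{L^2(J'\times\R^3)}$. Hence \eqref{eq:short} gives $\|D'\|_J\lesssim\ell^{1/2}\eps^2\|\Gamma\|_{L^2}$. Estimating the free term by \eqref{eq:kato} and \eqref{eq:size}, we arrive at
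\[
 B_{\kappa N}(J)\lesssim\ell\eps^2+\ell^4\eps^2\beta\lesssim\ell^2\eps^2 .\qedhere
\]
\end{proof}

\subsection{Induction on the time scale}

Each use of \eqref{eq:keyB} costs a fixed factor in frequency, and allows a much longer time interval. Set
\[
 \gamma=6\sqrt{\log\kappa},\qquad\eta(N)=e^{-\frac\gamma2\sqrt{\log N}} .
\]
As $N\to\infty$, $\eta(N)$ decays faster than any power of $\log N$, and more slowly than any power of $N$.

\begin{proposition}\label{prop:long}
Let $N=N_*\ge\|u\|_2$ be large. If $\sup_J\nu_N\le\eta(N)$, then $B_N(J)\le\eta(N)^{3/2}$.
\end{proposition}

\begin{proof}
Write $\eta=\eta(N)$, and set
\[
 \eps=\eta^{4/5},\qquad n=\Big\lfloor\sqrt{\log N/\log\kappa}\Big\rfloor,\qquad N_j=\kappa^{j-n}N\quad(0\le j\le n).
\]
Since $\kappa^n\le\eta^{-1/3}$, Lemma~\ref{lem:comp} gives $\nu_{N_j}\lesssim\eta^{5/6}$. So \eqref{eq:hyp} holds at every frequency $N_j$. We show by induction on $j\le n-1$ that
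\begin{equation}\label{eq:ind}
 B_{N_j}(J')\le\eps\qquad\text{if }J'\subset J,\ |J'|\le N^{-2}\eta^{-j}.
\end{equation}

Let $j=0$. By \eqref{eq:size}, Lemma~\ref{lem:stab} applies on $J'$ to $u$ and $u(\cdot-h)$, with $\Lambda=C\eps N_0^{1/2}$. It gives
\[
 \|u-u(\cdot-h)\|_{X(J')}\lesssim\eps N_0^{-1/2}(1+N_0|h|).
\]
Integrating against the kernel of $P_{N_0}$, we get $\|u_{>N_0}\|_{X(J')}\lesssim\eps N_0^{-1/2}$. By \eqref{eq:short}, $B_{N_0}(J')\lesssim\eps^2$, which implies \eqref{eq:ind}.

Suppose that \eqref{eq:ind} holds for $j$. On the same intervals, \eqref{eq:keyB} gives
\begin{equation}\label{eq:gain}
 B_{N_{j+1}}(J')\le C\ell^2\eta^{8/5}\le\eta^{3/2}.
\end{equation}
An interval of length at most $N^{-2}\eta^{-j-1}$ is a union of at most $2/\eta$ of them. On such an interval, subadditivity gives $B_{N_{j+1}}\le\sqrt2\,\eta\le\eps$. This completes the induction.

Finally, $(n-1)\log(1/\eta)=(3+o(1))\log N$. So for $j=n-1$ we may take $J'=J$, and \eqref{eq:gain} is the desired estimate.
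\end{proof}

\section{Global in time existence}\label{sec:global}

We now state the main result, with $\gamma$ the absolute constant defined above.

\begin{theorem}\label{thm:main}
Let $\om_1,\om_2,\om_3\ge0$, $\l_1\ge\frac{4\pi}3\l_2$ and $\l_1\ge-\frac{8\pi}3\l_2$.\\
$1.$ For every $\varphi\in\B_\gamma$, \eqref{eq:GP} has a unique solution
\[
 \psi\in C(\R;\Sigma^{1/2})\cap L^2_{\rm loc}(\R;L^6).
\]
Its mass is conserved, and $\sup_{|t|\le T}\|\psi(t)\|_{\B_\gamma}\le C(T,\|\varphi\|_{\B_\gamma})$ for every $T>0$.\\
$2.$ Let $1/2<s<1$. If $\varphi\in\Sigma^s$, then $\psi\in C(\R;\Sigma^s)$. For every $T>0$, the map $\varphi\mapsto\psi$ from $\Sigma^s$ to $C([-T,T];\Sigma^s)$ is continuous, and bounded on bounded sets.
\end{theorem}

The theorem rests on an \emph{a priori} estimate for \eqref{eq:u} in the norm
\[
 [f]=\|f\|_2+\sup_{N\ge1}N^{1/2}\eta(N)^{-2}\|f_{>N}\|_2\lesssim\|f\|_{\B_\gamma}.
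\]
We shall use the following elementary bounds, valid for $N\ge2$:
\begin{equation}\label{eq:sum2}
\begin{gathered}
 \|f_{>N}\|_{\dot H^{1/2}}\lesssim\sum_{k\ge0}(2^kN)^{1/2}\|f_{>2^kN}\|_2,\\
 \sum_{k\ge0}\eta(2^kN)^2\lesssim\eta(N)^2\log N .
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:apriori}
Let $u\in C(I;H^1)$ solve \eqref{eq:u} on $I=[t_0,t_1]$, with $[u(t_0)]\le A$. Then $\sup_I[u(t)]\le C(A)$, and $\M_tu(t)$ is $\Lambda(A)$-controlled on $I$.
\end{proposition}

\begin{proof}
At time $t_0$, \eqref{eq:sum1} gives $\|\nabla u_{\le N}\|_2\lesssim AN^{1/2}\eta(N)^2$. Moreover,
\[
 \|u_{\le N}\|_4^2\le\|u_{\le N}\|_3\|u_{\le N}\|_6\lesssim A\|\nabla u_{\le N}\|_2 .
\]
Together with \eqref{eq:sum2}, this yields
\begin{equation}\label{eq:init}
 \nu_N(t_0)\le C(A)\,\eta(N)^2\log N,\qquad N\ge2 .
\end{equation}
Let $\bar N=\bar N(A)$ be large, and set
\[
 y(t)=\sup_{N\ge\bar N}\eta(N)^{-5/4}\nu_N(t).
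\]
Since $u\in C(I;H^1)$, the function $\nu_N(t)$ is continuous in $(t,N)$, and is $O(N^{-1/2})$ uniformly in $t$. So $y$ is continuous. By \eqref{eq:init}, $y(t_0)\le1/2$.

Suppose that $y\le1$ on $J=[t_0,t']$. Let $N\ge\bar N$, and let $N'$ be $N/16$ or $N/\kappa$, so that $\eta(N')\simeq\eta(N)$. Lemma~\ref{lem:comp} gives $\nu_{N'}\le\eta(N')$ on $J$. By Proposition~\ref{prop:long}, we may then apply Proposition~\ref{prop:key} at frequency $N'=N_*$, with $\eps=\eta(N')$ and $\beta\le\eta(N')^{3/2}$.

For $N'=N/\kappa$, \eqref{eq:keyM} gives, on $J$,
\begin{equation}\label{eq:tail}
 N^{1/2}\|u_{>N}(t)\|_2\le A\eta(N)^2+C\eta(N)^{5/2}\log^2N\le(A+1)\eta(N)^2 .
\end{equation}
For $N'=N/16$, \eqref{eq:keyE} gives
\[
 N^{-1}\E\big(t,u_{\le N}(t)\big)\lesssim\nu_N(t_0)^2+\eta(N)^3\log N .
\]
These bounds hold for all $N\ge\bar N$. By \eqref{eq:sum2} and \eqref{eq:init}, they imply
\[
 \nu_N(t)\le C(A)\,\eta(N)^{3/2}\log N,
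\]
with $C(A)$ independent of $\bar N$. Hence $y\le1/2$ on $J$, if $\bar N$ is large enough. By continuity, $y\le1/2$ and \eqref{eq:tail} hold on all of $I$. Mass conservation takes care of $N\le\bar N$, and we obtain $[u(t)]\le C(A)$.

By \eqref{eq:sum2}, $\|u_{>N}\|_3$ is as small as we wish for some $N=N(A)$, while $\|u_{\le N}\|_6\lesssim NA$. Since $\M_t$ changes Lebesgue norms by bounded factors, the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By time reversal, it suffices to consider $t\ge0$. Let $T_0=1/(1+\max\om_j)$. The functions $c_j=\cos(\om_jt)$ satisfy \eqref{eq:c} on $[0,T_0]$, and $\M_0$ is the identity.

$1.$ By \eqref{eq:approx} and Lemma~\ref{lem:mod}, the $\varphi_n$ are bounded in $\B_\gamma$. By Lemma~\ref{lem:lens} and Proposition~\ref{prop:apriori}, the $\psi_n$ are $\Lambda$-controlled on $[0,T_0]$, with $\Lambda$ depending only on $\|\varphi\|_{\B_\gamma}$. By \eqref{eq:pers}, they are bounded in $\B_\gamma$ on this interval.

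Since $T_0$ does not depend on the data, we may restart at $T_0$, $2T_0$, and so on. Hence, for every $T$, the $\psi_n$ are $\Lambda$-controlled on $[0,T]$ with $\Lambda=\Lambda(T,\|\varphi\|_{\B_\gamma})$. Proposition~\ref{prop:local} and Lemma~\ref{lem:mod} give the first statement.

$2.$ Since $\Sigma^s\subset\B_\gamma$, the bound in $\Sigma^s$ follows from \eqref{eq:pers} and Lemma~\ref{lem:mod}. Continuity in time follows by dominated convergence. Now let $\varphi^k\to\varphi$ in $\Sigma^s$. Applying Lemma~\ref{lem:stab} to the approximating solutions, and using \eqref{eq:pers}, we get for $t\in[0,T]$
\[
 \varpi_{\psi^k(t)-\psi(t)}\le C\min\big(\|\varphi^k-\varphi\|_2,\varpi_\varphi\big)+C\varpi_{\varphi^k-\varphi},
\]
together with convergence in $C([0,T];L^2)$. Lemma~\ref{lem:mod} and dominated convergence show that $\psi^k\to\psi$ in $C([0,T];\Sigma^s)$.
\end{proof}

\section{Critical and supercritical regularity}\label{sec:crit}

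\subsection{Localized data in $H^{1/2}$}

Another choice of the lens transform converts spatial decay of the data into regularity of $u$.

\begin{theorem}\label{thm:crit}
Assume \eqref{eq:stable}. Let $\varphi\in H^{1/2}$, with $|x|^\sigma\varphi\in L^2$ for some $\sigma>1/2$. Set $T_*=\pi/\max\om_j$, with $T_*=\infty$ if $V=0$. Then \eqref{eq:GP} has a unique solution in
\[
 C(\,]-T_*,T_*[\,;\Sigma^{1/2})\cap L^2_{\rm loc}(\,]-T_*,T_*[\,;L^6).
\]
\end{theorem}

\begin{proof}
We may assume that $\sigma\le1$. Fix $0<T<T_*$. By Proposition~\ref{prop:local}, the $\psi_n$ are uniformly controlled on some interval $[0,t_0]$, with $0<t_0<T$, and it suffices to control them on $[t_0,T]$.

Take $c_j(t)=\sin(\om_jt)/\om_j$, or $c_j(t)=t$ if $\om_j=0$. These functions are positive on $[t_0,T]$. Let $u_n=\M_t^{-1}\psi_n$. The trajectory starting from $\zeta=(0,p)$ is $\zeta(t)=(cp,\dot cp)$. By \eqref{eq:weyl}, \eqref{eq:pers} and \eqref{eq:approx},
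\[
 \|u_n(t_0,\cdot-p)-u_n(t_0)\|_2\le C\|(e^{ip\cdot x}-1)\varphi_n\|_2\le C|p|^\sigma,
\]
uniformly in $n$. Hence $\|(u_n)_{>N}(t_0)\|_2\le CN^{-\sigma}$, and $[u_n(t_0)]$ is bounded.

Cut $[t_0,T]$ into finitely many intervals $[t_k,t_{k+1}]$, of length at most one, on which the functions $c_j/c_j(t_k)$ satisfy \eqref{eq:c}. This normalization changes $u_n$ by a fixed dilation, and so changes $[u_n]$ by a bounded factor. We conclude by applying Proposition~\ref{prop:apriori} on each interval in turn.
\end{proof}

\subsection{Norm inflation for $s<1/2$}

The small dispersion argument of Christ, Colliander and Tao \cite{CCT} shows that the exponent $1/2$ is optimal. See \cite{CDS} for related results in Sobolev spaces of negative order.

\begin{proposition}\label{prop:ill}
Assume \eqref{eq:stable}, $(\l_1,\l_2)\ne(0,0)$, and $0<s<1/2$. There are Schwartz data $\varphi^k$ and times $t_k\to0$ such that the corresponding solutions satisfy
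\[
 \|\varphi^k\|_{\Sigma^s}\to0,\qquad\|\psi^k(t_k)\|_{\Sigma^s}\to\infty .
\]
\end{proposition}

\begin{proof}
Take $c_j=\cos(\om_jt)$ and $v_0(x)=e^{-|x|^2}$. For $0<\delta,h\le1$, let
\[
 \varphi=\delta h^{s-3/2}v_0(\cdot/h),\qquad t_h=\delta^{-2}h^{3-2s}.
\]
Then $\|\varphi\|_{\Sigma^s}\lesssim\delta$. Writing $u(t,x)=\delta h^{s-3/2}v(t/t_h,x/h)$, we find
\[
 i\d_\tau v+\delta^{-2}h^{1-2s}L(t_h\tau)v=W(t_h\tau)(|v|^2)v,\qquad v(0)=v_0 .
\]
The function $\Phi=W(0)(v_0^2)$ is real, nonzero, and belongs to every $H^m$. Set $v_{\rm app}(\tau)=v_0e^{-i\tau\Phi}$.

Fix $\delta$ and $\tau_0$. Since $W(t)-W(0)=O(t)$ as an operator on $H^2$, the function $v_{\rm app}$ solves the above equation on $[0,\tau_0]$ up to an error which tends to zero in $H^2$ as $h\to0$. The space $H^2$ is an algebra, on which $W$ is bounded and the linear flow is unitary. Gronwall's lemma thus gives $v\to v_{\rm app}$ in $C([0,\tau_0];H^2)$.

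For large $\tau_0$, we have $\|\nabla v_{\rm app}(\tau_0)\|_2\gtrsim\tau_0$ and $\|v_{\rm app}(\tau_0)\|_{H^2}\lesssim\tau_0^2$. By interpolation, $\|v_{\rm app}(\tau_0)\|_{\dot H^s}\gtrsim\tau_0^s$. Using \eqref{eq:weyl} and Lemma~\ref{lem:mod}, we obtain for small $h$
\[
 \|\psi(t_h\tau_0)\|_{\Sigma^s}\gtrsim\|u(t_h\tau_0)\|_{\dot H^s}=\delta\|v(\tau_0)\|_{\dot H^s}\gtrsim\delta\tau_0^s .
\]
It remains to choose $\delta=1/k$, $\tau_0=k^{2/s}$, and then $h$ small enough.
\end{proof}

\end{document}
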